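# Teaching and learning over a sublinear number of hops, and beyond binary inputs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ling and Scarlett showed that one bit can be relayed over two identical channels with the error exponent of a single channel. We prove that this exponent survives $m$ hops in time $n$ if and only if $m=o(n)$. This follows from an explicit bound for arbitrary chains of discrete memoryless channels. We also extend the optimal multi-message and zero-rate exponents to $o(n)$ hops. For two hops, we show that three relay inputs can strictly beat every choice of two, which answers Open Problem 2 of Ling and Scarlett. Finally, we determine the two-hop rate of arbitrary channels as a limit of finite optimization problems, with a convergence rate.

## 1. Setting and results

Nodes $0,\dots,m$ are joined by independent discrete memoryless channels (DMCs) with finite alphabets. Link $j$ goes from node $j-1$ to node $j$. Node $0$ holds a uniform message $\Theta$, which is one bit unless stated otherwise. Each link is used once per time step, and node $m$ guesses $\Theta$ at time $n$. Let $P_e^*(n,m)$ be the least possible error probability.

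A relay may use only symbols received at earlier times. Relays that may also use the current symbol, as in [1], are called *instantaneous*. For two hops the conventions differ by one time step and give the same exponent, the *learning rate*. The relay is then the *teacher* and the last node is the *student*. Converse proofs may assume a deterministic protocol, by fixing its randomness.

For distributions $\mu,\nu$ and $s\in[0,1]$, put
$$\rho_s(\mu,\nu)=\sum_{z:\,\mu(z)\nu(z)>0}\mu(z)^{1-s}\nu(z)^s,\qquad d_s=-\ln\rho_s .$$
The coefficient $\rho_s$ is at most $1$, continuous in $s$, and multiplicative over products. For a DMC $W$ with rows $W_x$, put
$$E_W(s)=\max_{x,x'}d_s(W_x,W_{x'}),\qquad E(W)=\max_sE_W(s).$$
Note that $E_W(s)=E_W(1-s)$.

### Best previous results

* **One hop.** The optimal exponent is $E(W)$ [8]. For the binary symmetric channel BSC($p$), it equals $E_W(\frac12)=D(\frac12\|p)$.
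* **Two hops.** For links $P,Q$, Theorems 1 and 2 of Ling and Scarlett [1] achieve
$$\Phi(P,Q)=\max_s\min\{E_P(s),E_Q(s)\}.$$
They later proved this optimal when both links have binary inputs [2]. Open Problem 2 of [1] asks whether using more than two inputs of $Q$ can ever help.
* **A fixed number of hops.** The optimal exponent is known for pairwise reversible channels with any fixed number of messages, and for general channels at zero rate [3,4]. The network is held fixed as $n\to\infty$.
* **A growing number of hops.** Reliable transmission over BSCs is possible with $m$ proportional to $n$ [5,6], with error $e^{-\Omega(n)}$ in [5]. These results do not give the sharp exponent. Sharp many-hop results exist for erasure links [7], but rely on unerased symbols being certainly correct.

To my knowledge, the following five theorems are new.

### Many hops

**Theorem 1.** Let the links be arbitrary DMCs. Suppose that $s\in[0,1]$ and $E\in(0,\infty)$ satisfy $E_W(s)\ge E$ for every link $W$. Then for all $n,m\ge1$,
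$$P_e^*(n,m)\le\exp\Big(-nE+8\sqrt{mnE(1+E)}\Big).$$
Node $0$ only needs to repeat one symbol determined by $\Theta$.

The case $m=2$ gives Theorems 1 and 2 of [1].

**Corollary.** Suppose all links equal $W$, with $0<E(W)<\infty$. Then $-\frac1n\ln P_e^*(n,m_n)\to E(W)$ if and only if $m_n=o(n)$.

For BSCs, the same threshold holds even when relays have no delay.

**Theorem 2.** Let all links be BSC($p$), with $0<p<\frac12$. Put $D=D(\frac12\|p)$ and $\lambda=\ln\frac{1-p}p$. There is $c=c(p)\in(0,1)$ such that, for $2\le m\le n$, every protocol with instantaneous relays has
$$P_e\ge2^{-8}e^{-nD-\lambda\sqrt{2n}}\Big(\frac{cn}{m-1}\Big)^{m-1}.$$

For $M\ge2$ messages, define
$$E^{(M)}(W)=\max_{x_1,\dots,x_M}\binom M2^{-1}\sum_{i<j}d_{1/2}(W_{x_i},W_{x_j}),$$
$$E^{(\infty)}(W)=\max_{\pi}\sum_{x,x'}\pi(x)\pi(x')\,d_{1/2}(W_x,W_{x'}),$$
where $\pi$ ranges over input distributions.

Suppose $E(W)<\infty$. By [8], the optimal one-hop exponent for $M$ messages tends to $E^{(\infty)}(W)$ as $M\to\infty$. It equals $E^{(M)}(W)$ if $W$ is *pairwise reversible*, meaning that every $d_s(W_x,W_{x'})$ is maximized at $s=\frac12$.

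**Theorem 3.** Let the links come from a finite family $\mathcal W$ of DMCs with $E(W)<\infty$, and let there be $M$ messages.

(a) For fixed $M$ and $0<E<\min_{\mathcal W}E^{(M)}(W)$, there is $C$ such that $P_e^*\le e^{-nE+Cm}$ for all $n,m$.

(b) For $0<E<\min_{\mathcal W}E^{(\infty)}(W)$, there is $C$ such that $P_e^*\le e^{-nE+C(m+\ln M)}$ for all $n,m,M$.

A chain cannot outperform any one of its links. So if every channel in $\mathcal W$ occurs, (a) gives the exact exponent for pairwise reversible links whenever $m=o(n)$. Likewise, (b) gives the exact exponent whenever $M\to\infty$ and $m+\ln M=o(n)$.

### Two hops with arbitrary alphabets

**Theorem 4.** Let $0<\varepsilon<1/32$ and $L=\ln(1/\varepsilon)$. There are a Z-channel $P$ and a three-input channel $Q$ whose learning rate, in the model of [1], is at least $\frac{12}5L-\ln2$, whereas
$$\Phi(P,Q)\le2L+\ln2<\tfrac{12}5L-\ln2 .$$
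Thus every restriction of $Q$ to two inputs is strictly suboptimal.

The next theorem replaces $\Phi$ by the true rate. Let $\mathcal C$ be a finite set of ordered pairs $(P_0,P_1)$ of distributions on a finite set $\mathcal Y$. For each time step, the protocol fixes a pair in advance, and the teacher observes an independent sample from $P_\Theta$. A singleton $\mathcal C$ gives the model of [1]. Taking all pairs of rows of a DMC gives a source that may code, as in [2].

Let the second link $Q$ have input alphabet $\mathcal X$, and assume $E(Q)<\infty$. Otherwise the teacher can send its final decision without error in one step.

Let $\mathcal U$ be the set of distributions on $\mathcal Y$ whose entries are multiples of $1/k$. A *$k$-stage strategy* consists of:

* pairs $(P_0^{il},P_1^{il})\in\mathcal C$ for $1\le i,l\le k$;
* for each $1\le i\le k$, the law of a random function $f_i:\mathcal U^{(i-1)\times k}\to\mathcal X$.

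For $u\in\mathcal U^{k\times k}$, let $u_{<i}$ denote its first $i-1$ rows, and put $c_\theta(u)=k^{-2}\sum_{i,l}D(u_{il}\|P_\theta^{il})$. Define
$$J(u,u')=\max_{s\in[0,1]}\Big[(1-s)c_0(u)+s\,c_1(u')+\frac1k\sum_{i=1}^k\mathbb E\,d_s\big(Q_{f_i(u_{<i})},Q_{f_i(u'_{<i})}\big)\Big].$$
Let $V_k$ be the supremum over strategies of $\min J(u,u')$, where the minimum is over pairs with $c_0(u),c_1(u')<\infty$.

**Theorem 5.** The limit $R=\lim_n-\frac1n\ln P_e^*(n,2)$ exists, and
$$|R-V_k|=O\Big(\frac{\ln k}k\Big),$$
with a constant depending only on $\mathcal C$ and $Q$.

## 2. A testing lemma

The following is a weighted form of the tilting argument in [8].

**Lemma 1.** Let $\mu,\nu$ be the output laws of two length-$n$ input words of a DMC $Q$ with $E(Q)<\infty$. For $a,b>0$, put $\Gamma=\min_sa^{1-s}b^s\rho_s(\mu,\nu)$. Then, with $C$ depending only on $Q$,
$$\Gamma e^{-C\sqrt n}\le\sum_z\min\{a\mu(z),b\nu(z)\}\le\Gamma .$$

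*Proof.* Let $s$ be a minimizer. On the common support, let $\pi\propto\mu^{1-s}\nu^s$ and $\Lambda=\ln\frac{b\nu}{a\mu}$. The sum equals $\Gamma\,\mathbb E_\pi e^{-\varphi(\Lambda)}$, where $\varphi(y)=\max\{sy,(s-1)y\}\ge0$. This gives the upper bound.

The derivative of $\ln(a^{1-s}b^s\rho_s)$ at the minimizer is $\mathbb E_\pi\Lambda$. It is zero if $0<s<1$, nonnegative if $s=0$, and nonpositive if $s=1$. In each case $\varphi(\mathbb E_\pi\Lambda)=0$. Since $\varphi$ is 1-Lipschitz and $\pi$ is a product measure,
$$\mathbb E_\pi\varphi(\Lambda)\le\sqrt{\operatorname{Var}_\pi\Lambda}\le C\sqrt n.$$
Jensen's inequality gives the lower bound. ∎

## 3. Proof of Theorem 1

As in [1], a relay expresses its confidence by how many ones it sends. Here it maintains one running count, which follows an estimate of its predecessor's count. Rounding errors then do not accumulate over time. Check bits, in the spirit of the tree codes of [5,9], prevent estimation errors from accumulating as well.

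We may assume $0<s<1$. For an endpoint, continuity gives the hypothesis at an interior point for every $E'<E$, and we let $E'\uparrow E$.

### 3.1 Three lemmas

**Lemma 2 (estimation).** Let $(\mu_x)_{x\in S}$ be finitely many distributions on a finite set. Let $N_x\in\mathbb R$ and $\kappa>0$. Suppose every row sum and column sum of
$$K(x,x')=\rho_s(\mu_x,\mu_{x'})\,e^{\kappa(N_{x'}-N_x)}$$
is at most $B$. Then there is an estimator $\hat N$ such that, for all $x$,
$$\mathbb E_{\mu_x}e^{\kappa(\hat N-N_x)/(1-s)}\le B,\qquad\mathbb E_{\mu_x}e^{\kappa(N_x-\hat N)/s}\le B.\tag{1}$$

*Proof.* Given an observation $z$, restrict all indices to those $x$ with $\mu_x(z)>0$. Define
$$U_x=\sum_{x'}\Big(\frac{\mu_{x'}(z)}{\mu_x(z)}\Big)^se^{\kappa(N_{x'}-N_x)},\qquad U'_{x'}=\sum_x\Big(\frac{\mu_x(z)}{\mu_{x'}(z)}\Big)^{1-s}e^{\kappa(N_{x'}-N_x)}.$$
Then $\mathbb E_{\mu_x}U_x$ is a row sum of $K$, and $\mathbb E_{\mu_{x'}}U'_{x'}$ is a column sum.

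Keep only the $(x,x')$ term in each sum. The likelihood ratios cancel, giving
$$U_x^{1-s}(U'_{x'})^s\ge e^{\kappa(N_{x'}-N_x)}.$$
Hence $\hat N=\min_x\big[N_x+\frac{1-s}\kappa\ln U_x\big]$ satisfies
$$N_x-\tfrac s\kappa\ln U'_x\le\hat N\le N_x+\tfrac{1-s}\kappa\ln U_x$$
for every $x$ with $\mu_x(z)>0$. This proves (1). ∎

**Lemma 3 (check bits).** Let $0<\beta<1$, and let the integer $r$ satisfy $(\frac{1+\beta}2)^r\le\frac13$. For every $T$ there are $g_0,\dots,g_{T-1}\in\mathbb F_2^r$ with the following property. For $t\le T$ and $x\in\mathbb F_2^t$, put $\chi_u(x)=\sum_{i\le u}x_ig_{u-i}$ and $\chi(x)=(\chi_1(x),\dots,\chi_t(x))$. Then
$$\sum_{x'\in\mathbb F_2^t}\beta^{|\chi(x)-\chi(x')|}\le2,$$
where $|\cdot|$ is Hamming weight.

*Proof.* This is the usual random convolutional code. By linearity and shift invariance, every such sum is at most the single quantity
$$1+\sum_{h=1}^T\ \sum_{y\in\mathbb F_2^h,\ y_1=1}\beta^{|\chi(y)|}.$$
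Choose the $g_i$ independently and uniformly. When $y_1=1$, the vector $\chi(y)$ is uniform on $\mathbb F_2^{rh}$. So this quantity has mean at most $1+\sum_{h\ge1}2^{h-1}3^{-h}=2$. ∎

**Lemma 4 (propagation).** Let $\kappa>0$ and $B\ge1$. Suppose random variables satisfy $F_0(t)=F_j(0)=0$ and, for $1\le j\le m$ and $1\le t\le T$,
$$F_j(t)\le\max\{F_j(t-1),\hat F_j(t)+1\},\qquad\mathbb Ee^{\kappa\hat F_j(t)}\le B\,\mathbb Ee^{\kappa F_{j-1}(t)}.\tag{2}$$
Then $\mathbb Ee^{\kappa F_m(T)}\le2^T(2Be^\kappa)^m$.

*Proof.* The numbers $a_j(t)=\mathbb Ee^{\kappa F_j(t)}$ satisfy $a_0(t)=a_j(0)=1$ and
$$a_j(t)\le a_j(t-1)+Be^\kappa a_{j-1}(t).$$
Induction gives $a_j(t)\le2^t(2Be^\kappa)^j$. ∎

### 3.2 The protocol

On each link, choose inputs labelled $0,1$ with $\rho_s(W_0,W_1)\le e^{-E}$. Take $\beta=e^{-E}$ and the least admissible $r$ in Lemma 3. Fix integers $k,T\ge1$, and put
$$\kappa=kE,\qquad\ell=k+2r.$$

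Each node $j$ produces bits $x_{j,1},\dots,x_{j,T}$, with running count $N_j(t)=\sum_{u\le t}x_{j,u}$. Time is divided into slots of length $\ell$. Link $j$ carries its $t$-th *frame* in slot $t+j-1$, so the protocol takes $\ell(T+m-1)$ steps.

**Encoding.** Node $0$ has $x_{0,t}=\Theta$ and always sends $\Theta$. A relay with bit string $x$ forms frame $t$ by repeating $x_t$ exactly $k$ times. It then sends each bit $y$ of $\chi_t(x)$ as the pair $(y,1-y)$.

**Estimation.** Let $\mu_x$ be the output law of a relay's first $t$ frames when its bits are $x\in\{0,1\}^t$, and put $N_x=|x|$. The repetition parts contribute to $\rho_s(\mu_x,\mu_{x'})$ a factor of at most
$$e^{-\kappa\,\#\{u:\,x_u=0,\ x'_u=1\}}\le e^{-\kappa(N_{x'}-N_x)}.$$
Each differing check bit contributes $\rho_s(W_0,W_1)\rho_s(W_1,W_0)\le\beta$. Thus $K(x,x')\le\beta^{|\chi(x)-\chi(x')|}$, and by Lemma 3 we can apply Lemma 2 with $B=2$.

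On link 1 there are only two possible words, with counts $0$ and $t$. Every entry of $K$ is at most $1$, so $B=2$ works there too.

After $t$ frames, node $j$ therefore has an estimate $\hat N_j(t)$ of $N_{j-1}(t)$. The noise on link $j$ is independent of everything upstream. Hence (1) holds with $B=2$, conditionally on $\Theta$ and the bits of node $j-1$.

**Update and decision.** Node $j\ge1$ sets
$$x_{j,t}=1\iff\hat N_j(t)>N_j(t-1)+s .$$
This bit is available before slot $t+j$, in which it is sent. Node $m$ outputs $1$ if and only if $N_m(T)>(1-s)T$.

### 3.3 Analysis

Condition on $\Theta$, and define
$$F_j(t)=\begin{cases}N_j(t)/(1-s),&\Theta=0,\\(t-N_j(t))/s,&\Theta=1.\end{cases}$$
Define $\hat F_j(t)$ in the same way from $\hat N_j(t)$.

If $x_{j,t}=\Theta$, then $F_j(t)=F_j(t-1)$. Otherwise there are two cases.

* If $\Theta=0$ and $x_{j,t}=1$, then $N_j(t)\le\hat N_j(t)+1-s$.
* If $\Theta=1$ and $x_{j,t}=0$, then $N_j(t)\ge\hat N_j(t)-s$.

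In both cases $F_j(t)\le\hat F_j(t)+1$. This is the first condition in (2), and (1) gives the second.

An error forces $F_m(T)\ge T$. By Lemma 4 and Markov's inequality,
$$P_e\le e^{-\kappa T}2^T(4e^\kappa)^m.\tag{3}$$

It remains to choose the parameters. Put $A=1+E$ and $G=\sqrt{mnEA}$. The theorem is trivial unless $nE>8G$, so assume this. Then $nE>64mA$, and hence $G>8mA$.

Since $\ln\frac2{1+\beta}\ge\frac{1-\beta}2\ge\frac E{2A}$, we have $r\le1+2(\ln3)A/E\le3.2A/E$. Choose
$$\ell=\Big\lceil\frac{2G}{mE}\Big\rceil,\qquad k=\ell-2r,\qquad T=\Big\lfloor\frac n\ell\Big\rfloor-m+1.$$
We have $\ell>16A/E$, so $k\ge1$. Also $m\ell E\le2G+mE<nE$, so $T\ge1$. Moreover,
$$n/\ell-m\le T\le n/\ell,\qquad\ell E-6.4A\le\kappa\le\ell E.$$
Substituting in (3) gives
$$\begin{aligned}\ln P_e&\le-nE+2m\ell E+7.1An/\ell+m\ln4\\&\le-nE+4G+3.55G+2mA\\&\le-nE+8G.\end{aligned}$$
This proves Theorem 1. ∎

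**A linear-time version.** The estimator above is expensive to compute. If $m\ln(2m)=o(n)$, the check bits can be dropped.

Choose $k$ with $\ln(2m)=o(k)$ and $k=o(n/m)$. Use $\ell=k$ and $\kappa=kE-\ln m$, so that $\kappa>\ln m$ for large $n$. Apply Lemma 2 to a single frame, with $S=\{0,1\}$. Both off-diagonal entries of $K$ are at most $1/m$.

Let $\hat N_j(t)$ be the sum of the first $t$ single-frame estimates. By conditional independence, (1) holds with $B=(1+1/m)^T\le e^{T/m}$. The same analysis gives
$$P_e\le e^{-\kappa T}(2e)^T(2e^\kappa)^m=e^{-nE+o(n)}.$$
Each frame requires one likelihood ratio, so each node performs $O(n)$ elementary real operations.

## 4. The range $m=o(n)$ is sharp

**Proof of the Corollary.** Only the first $n'=\max\{n-m+1,0\}$ outputs of link 1 can influence the decision. Lemma 1 with $a=b=\frac12$ gives
$$P_e^*\ge\tfrac12e^{-n'E(W)-C\sqrt n}.$$
Together with Theorem 1, this proves both directions. ∎

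**Proof of Theorem 2.** The genie argument of [1] moves a cut from the first link to the second. We move a cut through all $m$ links and exploit the number of ways to do so.

Put $h=m-1$ and $w=\lfloor n/h\rfloor\ge n/(2h)$. Consider the $w^h$ vectors $\sigma=(t_1,\dots,t_h)$ with $(j-1)w<t_j\le jw$. Set $t_0=0$ and $t_m=n$.

Let $\nu$ be the true law of the $m\times n$ array of noise bits. Obtain $\mu_\sigma$ from $\nu$ by making the noise on each link $j$ uniform during the interval $(t_{j-1},t_j]$. This changes exactly $n$ entries. Let $\mu$ be the average of the $\mu_\sigma$.

Under $\mu_\sigma$, the first $t_j$ outputs of link $j$ are independent of $\Theta$. This is clear for $j=1$. For $j>1$, the first $t_{j-1}$ outputs depend only on the first $t_{j-1}$ outputs of link $j-1$ and on fresh noise. The next $t_j-t_{j-1}$ outputs are masked by fresh uniform bits, so the claim follows by induction. Taking $j=m$ shows that the error probability under $\mu$ is $\frac12$.

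We now bound the likelihood ratio $\mu/\nu$. Under $\mu_\sigma$, the variable $\ln(\mu_\sigma/\nu)$ has mean $nD$ and variance $n\lambda^2/4$. By Chebyshev's inequality,
$$\mu_\sigma\big(\mu_\sigma/\nu>e^{nD+\lambda\sqrt{2n}}\big)\le\tfrac18.\tag{4}$$

The laws $\mu_\sigma$ and $\mu_{\sigma'}$ differ in exactly $2\sum_j|t_j-t'_j|$ entries. Therefore
$$\rho_{1/2}(\mu_\sigma,\mu_{\sigma'})=\gamma^{\sum_j|t_j-t'_j|},\qquad\gamma=\tfrac12+\sqrt{p(1-p)}<1.$$
Put $b=\frac{1+\gamma}{1-\gamma}$. By subadditivity of the square root,
$$\mathbb E_{\mu_\sigma}\sqrt{\mu/\mu_\sigma}\le w^{-h/2}\sum_{\sigma'}\rho_{1/2}(\mu_\sigma,\mu_{\sigma'})\le w^{-h/2}b^h.$$
Markov's inequality gives
$$\mu_\sigma\big(\mu/\mu_\sigma>64(b^2/w)^h\big)\le\tfrac18.\tag{5}$$

Let $H=64(b^2/w)^he^{nD+\lambda\sqrt{2n}}$. Combining (4) and (5) and averaging over $\sigma$ shows that $\mu(\mu/\nu>H)\le\frac14$. So under $\mu$, with probability at least $\frac14$, an error occurs and $\mu/\nu\le H$. The true error probability is therefore at least $1/(4H)$. Take $c=1/(2b^2)$. ∎

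Adding links cannot reduce the optimal error. Thus if $m\ge vn$ with $0<v<c$, the exponent is at most $D-v\ln(c/v)<D$, even with instantaneous relays.

## 5. Proof of Theorem 3

We replace the counter by a walk on a tree. The star in (a) records a message and a confidence level, as do the relay states of [4]. The backtracking walk in (b) follows the idea of [5,9].

### 5.1 Following a walk on a tree

Take a rooted tree whose edges are unit intervals, with metric $\delta$. Let $\mathcal A$ be a finite set of actions. Each action moves each vertex to a neighbour, and every neighbour can be reached by some action. Write $v_x$ for the vertex reached from the root by the action word $x$.

Give each message $\theta$ a goal vertex $g_\theta$ at distance $T$ from the root. Suppose distinct goals are at distance at least $2(T-b)$, where $0\le b<T$.

Suppose also that on each link, actions can be encoded causally into frames of length $\ell$ so that the output laws satisfy
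$$\sum_{x'\in\mathcal A^t}\rho_{1/2}(\mu_x,\mu_{x'})\,e^{\kappa\delta(v_x,v_{x'})/2}\le2\qquad(t\le T,\ x\in\mathcal A^t).\tag{6}$$
We claim that in time $\ell(T+m-1)$ one can achieve
$$P_e\le e^{-\kappa(T-b)}2^T(4e^\kappa)^m.\tag{7}$$

Given an output $z$, consider only words with $\mu_x(z)>0$, and put
$$U_x=\sum_{x'}\sqrt{\mu_{x'}(z)/\mu_x(z)}\;e^{\kappa\delta(v_x,v_{x'})/2}.$$
Then $U_x\ge1$ and $U_xU_{x'}\ge e^{\kappa\delta(v_x,v_{x'})}$. So the closed balls with centres $v_x$ and radii $\kappa^{-1}\ln U_x$ intersect pairwise. By the Helly property of subtrees of a tree, they have a common point $\hat v$. By (6),
$$\mathbb E_{\mu_x}e^{\kappa\delta(\hat v,v_x)}\le\mathbb E_{\mu_x}U_x\le2.\tag{8}$$

Node $0$ walks straight to $g_\Theta$. After $t$ frames, node $j$ computes this estimate $\hat v_j(t)$. It moves from its own vertex $v_j(t-1)$ along the edge that leads towards $\hat v_j(t)$, or along any edge if the two points coincide. It encodes the corresponding action in its next frame. Put
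$$F_j(t)=\delta(v_j(t),g_\Theta)-(T-t),\qquad\hat F_j(t)=\delta(\hat v_j(t),g_\Theta)-(T-t).$$

If the step approaches $g_\Theta$, then $F_j(t)=F_j(t-1)$. Otherwise the path from $\hat v_j(t)$ to $g_\Theta$ passes through $v_j(t-1)$, so $F_j(t)\le\hat F_j(t)+1$. The triangle inequality and (8) give the second condition in (2), with $B=2$.

Node $m$ outputs a message whose goal is nearest to $v_m(T)$. An error forces $F_m(T)\ge T-b$, so Lemma 4 proves (7).

Now take $T=\lfloor n/\ell\rfloor-m+1$. If $\kappa$ and $\ell$ are constants with
$$\kappa-\ln2\ge\ell E,\tag{9}$$
then (7) gives $P_e\le e^{-nE+C(m+b)}$. If $T\le b$, then $n\le\ell(m+b)$, and this bound is trivial once $C\ge\ell E$. It remains to arrange (6) and (9).

### 5.2 The two codes

We use Schulman's tree code theorem [9]. For every finite $\mathcal A$ and $\alpha<1$, there is a finite alphabet $\Sigma$ such that, for every $T$, the words of length at most $T$ have a labelling by $\Sigma$ with this property:

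> If $x,x'\in\mathcal A^t$ first differ at position $t-h+1$, then their length-$u$ prefixes have different labels for at least $\alpha h$ values of $u$.

**Part (a).** Use a star with $M$ infinite legs, rooted at its centre. Action $i$ moves one step towards infinity along leg $i$, going through the centre if necessary. Put $g_i$ on leg $i$, so that $b=0$.

Each action maps adjacent vertices to adjacent vertices, and so does not increase distances. Applying different actions to two vertices increases their distance by at most $2$. Hence
$$\delta(v_x,v_{x'})\le2\,\#\{u:x_u\ne x'_u\}.$$

Let $E'=\min_{\mathcal W}E^{(M)}(W)$. Let $k$ be a multiple of $M!$, and put $\kappa=kE'$. For each channel, take a maximizing $M$-tuple and use its $M!$ permutations equally often as the columns of a code. This gives $M$ words of length $k$ with pairwise $d_{1/2}\ge\kappa$.

A frame consists of the word for the current action, followed by an encoding of the current tree-code label, with $\alpha=\frac12$. Encode the labels with pairwise $d_{1/2}\ge2\ln(2M)$. This needs a length $r$ independent of $k$.

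The action words cancel the exponential factor in (6), so the sum is at most
$$1+\sum_{h\ge1}M^h(2M)^{-h}=2.$$
Since $\ell=k+r$ and $E'>E$, (9) holds for large $k$.

**Part (b).** Use the tree of finite binary strings. The three actions append $0$, append $1$, and delete the last bit. At the root, deletion acts as appending $0$. Put $b=\lceil\log_2M\rceil$. The goal of a message is its $b$-bit name followed by $T-b$ zeros.

Choose $E'<\min_{\mathcal W}E^{(\infty)}(W)$ and $0<\alpha<1$ with $\alpha E'>E$. For all large $\ell$, each channel has $|\Sigma|$ words of length $\ell$ with pairwise $d_{1/2}\ge\ell E'$. To see this, draw their symbols independently from a maximizing $\pi$ and apply the law of large numbers.

A frame is the word for the current tree-code label. Put $\kappa=\alpha\ell E'-\ln6$. Words that first differ at position $t-h+1$ have $\delta(v_x,v_{x'})\le2h$. The sum in (6) is therefore at most
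$$1+\sum_{h\ge1}3^he^{-\alpha h\ell E'}e^{\kappa h}=2.$$
Again (9) holds for large $\ell$, and neither $\ell$ nor $\kappa$ depends on $M$. ∎

## 6. Proof of Theorem 4

Let $P(0|0)=1$, $P(0|1)=\varepsilon^3$ and $P(1|1)=1-\varepsilon^3$. Let $Q$ have inputs and outputs $\{0,1,*\}$. On inputs $0,1$ it is BSC($\varepsilon^6$). On input $*$ it outputs $*$ with probability $1-\varepsilon^2$, and each of $0,1$ with probability $\varepsilon^2/2$.

**Two inputs.** By symmetry it suffices to consider $s\ge\frac12$. Then $E_P(s)=3Ls$, which is at most $2L$ when $s\le\frac23$.

Now let $s>\frac23$. The pair $0,1$ of inputs of $Q$ has, in either order,
$$\rho_s\ge\varepsilon^{6(1-s)}(1-\varepsilon^6)^s\ge\varepsilon^2/2.$$
For $x\in\{0,1\}$, both $Q_x$ and $Q_*$ give the output $x$ probability at least $\varepsilon^2/2$. So these pairs also have $\rho_s\ge\varepsilon^2/2$.

Thus $\Phi(P,Q)\le2L+\ln2$. By the binary-input converse of [2], this bounds the learning rate of every two-input restriction.

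**Three inputs.** The teacher observes $\Theta$ repeatedly through $P$, and is instantaneous as in [1]. Let $\tau$ be the number of zeros it sees before its first one, with $\tau=n$ if it sees none.

The teacher sends $0$ during the first $\tau$ steps. Afterwards it sends $1$ throughout if $\tau\le2n/5$, and $*$ throughout otherwise. The student outputs $1$ if and only if it receives a $*$ or at least $2n/5$ ones.

If $\Theta=0$, an error needs at least $2n/5$ flips. This has probability at most $2^n\varepsilon^{12n/5}$.

If $\Theta=1$, then $\Pr(\tau=t)\le\varepsilon^{3t}$, and there are two cases.

* For $t\le2n/5$, an error needs more than $3n/5-t$ flips. This value of $t$ contributes at most $2^n\varepsilon^{3t+6(3n/5-t)}\le2^n\varepsilon^{12n/5}$.
* For $t>2n/5$, an error requires that no $*$ is received. This value of $t$ contributes at most $\varepsilon^{3t+2(n-t)}\le\varepsilon^{12n/5}$.

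Hence $P_e\le(n+1)2^n\varepsilon^{12n/5}$, and the rate is at least $\frac{12}5L-\ln2$. This exceeds $2L+\ln2$ because $L>5\ln2$. ∎

## 7. Proof of Theorem 5

We use the standard type estimate [10]. The probability that $N$ independent samples from $P$ have a given realizable type $\tau$ lies between $(N+1)^{-|\mathcal Y|}e^{-ND(\tau\|P)}$ and $e^{-ND(\tau\|P)}$.

Every distribution $\tau$ can be rounded to some $u\in\mathcal U$ with $\|u-\tau\|_\infty\le1/k$, without enlarging its support. For any $P$ occurring in $\mathcal C$, this changes a finite value of $D(\tau\|P)$ by at most $\eta_k=O(\ln k/k)$.

Put $g=|\mathcal C|$ and $R_n=-\frac1n\ln P_e^*(n,2)$. For each fixed $k>g$, we prove
$$V_k-\eta_k\le\liminf_nR_n\le\limsup_nR_n\le\frac{k^2}{(k-1)(k-g)}V_k.\tag{10}$$
The one-hop converse gives $\limsup_nR_n\le E(Q)$. So (10) implies $0\le V_k\le E(Q)+\eta_k$, and the theorem follows.

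**Lower bound.** Fix a $k$-stage strategy. Divide time into $k$ stages, each made of $k$ sub-blocks of length $N=\lfloor n/k^2\rfloor$. In sub-block $(i,l)$ the source uses the pair $(P_0^{il},P_1^{il})$. The teacher rounds the observed type to $u_{il}\in\mathcal U$.

For each $i$, fix a list of $kN$ functions whose empirical law tends to the law of $f_i$ as $n\to\infty$. In stage $i$, the teacher sends their values at $u_{<i}$.

Let $\mu_u$ be the student's output law given $u$, and let $p_\theta(u)$ be the probability of $u$ given $\Theta=\theta$. Then
$$p_\theta(u)\le e^{-n(c_\theta(u)-\eta_k)+o(n)},$$
with $p_\theta(u)=0$ if $c_\theta(u)=\infty$. Under maximum-likelihood decoding,
$$\begin{aligned}2P_e&=\sum_z\min\Big\{\sum_up_0(u)\mu_u(z),\ \sum_{u'}p_1(u')\mu_{u'}(z)\Big\}\\&\le\sum_{u,u'}\sum_z\min\{p_0(u)\mu_u(z),\,p_1(u')\mu_{u'}(z)\}.\end{aligned}$$
By Lemma 1, each nonzero inner sum is at most $e^{-n(J(u,u')-\eta_k)+o(n)}$. The number of pairs does not depend on $n$. Taking the supremum over strategies proves the first inequality in (10).

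**Upper bound.** Take an optimal protocol of length $n$, even one with an instantaneous teacher. Cut it into $k-1$ blocks of length at most $n'=\lceil n/(k-1)\rceil$. Let $N$ be the least multiple of $k$ with $(k-g)N\ge n'$. We simulate the protocol in $k$ stages, each made of $k$ sub-blocks of length $N$.

In stage $i\le k-1$, the source supplies the samples of the original block $i$, grouped so that each sub-block uses one pair from $\mathcal C$. This needs at most $n'/N+g\le k$ sub-blocks. In stage $i+1$, the teacher sends its symbols from the original block $i$. Unused positions and sub-blocks are padded, keeping one pair per sub-block, and are ignored. The error probability is unchanged.

Given its type, a sub-block is uniform on its type class under either hypothesis. So the error probability is also unchanged if the teacher sorts each sub-block and applies an independent uniform permutation before using it. Fix permutations for which the error is at most its average.

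Each symbol sent in stage $i$ is now a function of the types observed in earlier stages. Since $k$ divides $N$, every element of $\mathcal U$ is a realizable type. Restrict these $kN$ functions to $\mathcal U^{(i-1)\times k}$, and let $f_i$ be a uniformly chosen one. This defines a $k$-stage strategy. Hence some $u,u'$ with finite costs have $J(u,u')\le V_k$.

Keep only the event that the observed types are exactly $u$ when $\Theta=0$, and exactly $u'$ when $\Theta=1$. Let $\mu_u,\mu_{u'}$ be the corresponding output laws. The type estimate and Lemma 1 give
$$\begin{aligned}2P_e^*&\ge e^{-o(n)}\sum_z\min\big\{e^{-k^2Nc_0(u)}\mu_u(z),\ e^{-k^2Nc_1(u')}\mu_{u'}(z)\big\}\\&\ge e^{-k^2NJ(u,u')-o(n)}\ \ge\ e^{-k^2NV_k-o(n)}.\end{aligned}$$
Finally, $k^2N/n\to k^2/((k-1)(k-g))$. This proves (10). ∎

## 8. What remains open

Theorem 5 is a multi-letter characterization, and I do not obtain a single-letter one.

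For BSC chains with $m=vn$ and small $v$, Theorems 1 and 2 place the loss in exponent between orders $v\ln(1/v)$ and $\sqrt v$. Its exact order is not determined here. Neither is the information velocity, the largest $v$ that permits reliable transmission.

## References

[1] Y. H. Ling and J. Scarlett, *Optimal rates of teaching and learning under uncertainty*, arXiv:2104.06565.

[2] Y. H. Ling and J. Scarlett, *Optimal 1-bit error exponent for 2-hop relaying with binary-input channels*, arXiv:2311.14251, Theorem 2.

[3] Y. H. Ling and J. Scarlett, *Multi-bit relaying over a tandem of channels*, arXiv:2208.02003.

[4] Y. H. Ling and J. Scarlett, *Maxflow-based bounds for low-rate information propagation over noisy networks*, arXiv:2304.02226.

[5] S. Rajagopalan and L. Schulman, *A coding theorem for distributed computation*, STOC 1994, 790–799.

[6] Y. H. Ling and J. Scarlett, *Simple coding techniques for many-hop relaying*, IEEE Trans. Inf. Theory 68 (2022), 7043–7053.

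[7] E. Domanovitz, T. Philosof and A. Khina, *The information velocity of packet-erasure links*, INFOCOM 2022. See also K.-C. Chen and I-H. Wang, *On the information velocity over a tandem of erasure channels*, arXiv:2604.13588.

[8] C. E. Shannon, R. G. Gallager and E. R. Berlekamp, *Lower bounds to error probability for coding on discrete memoryless channels, I and II*, Information and Control 10 (1967).

[9] L. J. Schulman, *Coding for interactive communication*, IEEE Trans. Inf. Theory 42 (1996), 1745–1756.

[10] I. Csiszár and J. Körner, *Information Theory: Coding Theorems for Discrete Memoryless Systems*, 2nd ed., Chapter 2.
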